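\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{main-theorem}{Main theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\Bif}{\overline{\operatorname{Tang}\cup\operatorname{Cycl}}}
\newcommand{\vol}{\operatorname{vol}}
\def\cD{\mathcal D}\def\cN{\mathcal N}\def\cP{\mathcal P}\def\cR{\mathcal R}
\def\cU{\mathcal U}\def\cV{\mathcal V}\def\cW{\mathcal W}

\title{Essential hyperbolicity far from tangencies and cycles:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crovisier and Pujals have shown that a $C^1$-generic diffeomorphism far from homoclinic tangencies and heterodimensional cycles has finitely many hyperbolic attractors, whose basins are dense. We give a short proof. Two arguments replace the longest parts of the original one: an $L^2$ estimate, which leads to the expansion of extremal line bundles without Markov partitions, and a single local perturbation, which joins two periodic unstable leaves through a strong stable leaf.
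\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Homoclinic bifurcations and attractors}

\paragraph{a- Obstructions to hyperbolicity.}
Let $M$ be a compact manifold without boundary. A diffeomorphism has a \emph{homoclinic tangency} when the stable and unstable manifolds of a hyperbolic periodic orbit meet non-transversally. It has a \emph{heterodimensional cycle} when two hyperbolic periodic orbits of different stable dimensions are joined by heteroclinic orbits in both directions. We write $\Bif$ for the closure in $\diff^1(M)$ of the set of diffeomorphisms with one of these properties.

Palis conjectured that hyperbolicity is dense outside $\Bif$, see~\cite{Pa}. Pujals and Sambarino~\cite{PS1} proved this on surfaces. In arbitrary dimension, Crovisier and Pujals~\cite{CP} obtained the part of the conjecture that concerns attractors.

\paragraph{b- Main result.}
Call $f$ \emph{essentially hyperbolic} when there are finitely many transitive hyperbolic attractors whose basins fill a dense open subset of $M$. Our purpose is to reprove the theorem of~\cite{CP}.

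\begin{main-theorem}
Essential hyperbolicity holds on a dense $G_\delta$ subset of $\diff^1(M)\setminus\Bif$. In particular, every non-empty open subset of $\diff^1(M)$ contains a diffeomorphism with a homoclinic tangency, one with a heterodimensional cycle, or an essentially hyperbolic one.
\end{main-theorem}

We start from the same general theory as~\cite{CP}: the connecting lemma and its generic consequences~\cite{H,BC1}, the partial hyperbolicity of the classes~\cite{C1}, and the center manifold theorem of~\cite{BC2}. These results are stated in section~\ref{s.classes}. Nothing proved in~\cite{CP} is assumed. We also do without the theorems of Pujals and Sambarino~\cite{PS1,PS2} on which~\cite{CP} relies.

\paragraph{c- Related work.}
Crovisier, Potrie and Sambarino~\cite{CPS} obtained, through a global perturbation, the generic finiteness of partially hyperbolic quasi-attractors with one-dimensional center. Their result covers neither sinks nor the hyperbolicity of the quasi-attractors. A general theorem on extremal bundles, due to Crovisier, Pujals and Sambarino, is announced in~\cite{C2}.

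Very recently F.~Yang and J.~Yang~\cite{YY} have announced the full $C^1$ Palis conjecture, on the basis of machine-produced drafts which they say they have not fully checked. Our comparison rests on the announcement alone. The conjecture implies the main theorem, but the route outlined there goes through~\cite[theorem~6]{CP}, hence through sections~8 and~9 of~\cite{CP}. It then adds a study of arbitrary homoclinic classes and a separate work on aperiodic classes. The announcement also contains a statement close to theorem~\ref{t.extremal} below, for $C^\infty$ diffeomorphisms. Its outlined proof combines a topological stable manifold theorem, Ma\~n\'e's theorem on interval maps and an induction based on the Schwarzian derivative. None of these is needed here.

\subsection{Itinerary of the proof}

By~\cite{C1}, a class fails to be hyperbolic only because of one or two center lines. The proof has three steps.

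\paragraph{a- Extremal lines.}
For a $C^2$ diffeomorphism with hyperbolic periodic orbits, a line bundle that dominates all the other directions is uniformly expanded, unless there is an attracting minimal set (theorem~\ref{t.extremal}). To see this we consider the series of backward derivatives along the line. It diverges almost everywhere for a measure with non-positive exponent. An $L^2$ argument shows that it diverges on the \emph{whole} support. A minimal subset of the support then has no gap, and must be attracting.

\paragraph{b- Hyperbolicity of the quasi-attractors.}
A non-hyperbolic quasi-attractor meets each strong stable leaf at most once (theorem~\ref{t.leaves}). It therefore lies in a submanifold where its center line is extremal, and the first step gives a contradiction. Pairs of points on a strong stable leaf are excluded in stages: heteroclinic points, points of periodic unstable manifolds, points approached by the class from the same side, and finally all pairs.

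\paragraph{c- Finiteness.}
Infinitely many attractors would accumulate on some class. By the first step this class has a strong unstable direction, and the connecting lemma then creates a heterodimensional cycle.

\paragraph{Structure of the paper.}
Section~\ref{s.classes} states theorems~\ref{t.extremal} and~\ref{t.leaves} and derives the main theorem from them. Sections~\ref{s.leaves} and~\ref{s.extremal} contain their proofs and are independent of each other.

\subsection{Remarks on the techniques and their origin}

\paragraph{\rm\em 1- What is borrowed.}
The overall strategy belongs to~\cite{CP}. So do the arguments of sections~\ref{ss.hyperbolic} and~\ref{ss.finite}, the persistence of the order of unstable leaves, the shear of section~\ref{ss.side} and the use of boundary points. The passage from a strong connection to a cycle goes back to Pujals~\cite{Pu}. Lemmas~\ref{l.avoid} and~\ref{l.noreturn} adapt an argument of Ma\~n\'e~\cite{M1}. Theorem~\ref{t.extremal} descends from~\cite{M2,PS1}, and its proof uses Pliss times and Schwartz's distortion argument~\cite{S}. Comparing volumes of tubes, and sorting their overlaps by time lag, also appear in the outline of~\cite{YY}.

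\paragraph{\rm\em 2- What is simplified.}
We use the numbering of the arXiv version of~\cite{CP}.
\begin{itemize}
\item[--] Section~\ref{s.extremal} replaces the total disconnectedness and the Markov rectangles of~\cite[sections~8,~9]{CP}, together with the appeals to~\cite{PS1,PS2}. The main new step is proposition~\ref{p.diverge}.
\item[--] Section~\ref{ss.unstable} replaces the H\"older holonomies and the analysis of fast and slow returns of~\cite[section~7]{CP} by a choice of nearest leaf.
\item[--] Only transverse homoclinic points are followed under perturbation. The continuation of the whole class, and the discussion of three relative positions of unstable leaves~\cite[sections~4,~5]{CP}, are no longer needed.
\end{itemize}

\paragraph{\rm\em 3- Regularity.}
Our perturbations are only $C^1$-small. This suffices for the main theorem, but does not recover the additional $C^{1+\alpha}$ statements of~\cite{CP}.

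\section{Generic dynamics far from tangencies and cycles}\label{s.classes}

The \emph{index} of a hyperbolic periodic orbit $O$ is its stable dimension. We denote by $H(O)$ its homoclinic class, by $C(O)$ its chain-recurrence class and by $O_g$ its continuation for a nearby diffeomorphism $g$. The set $C(O_g)$ is upper semi-continuous in $g$. The class $H(O)$ is \emph{non-trivial} if it differs from $O$. A \emph{quasi-attractor} is a chain-recurrence class with a basis of open neighborhoods $U$ such that $f(\overline U)\subset U$. It contains the unstable sets of its points.

\subsection{Classical tools}\label{ss.tools}

Dominated splittings are written from the most contracted bundle to the most expanded one, and we use smooth adapted metrics~\cite{G}. A dominated splitting over a compact invariant set $K$ extends, with thin invariant cone fields, to the orbits near $K$ of the diffeomorphisms near $f$. The next two facts are standard~\cite{HPS}, and their constants are uniform for these orbits and diffeomorphisms.

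\begin{itemize}
\item[(P)] \emph{Plaques.} If $E\oplus F$ is dominated, there is a continuous, locally invariant family of $C^1$ discs $\cW_x$ tangent to $E_x$ at $x$. Fix $\sigma\in(0,1)$ and then $\varepsilon>0$ small. If $\prod_{j<i}\|Df_{|E}(f^jx)\|\le\sigma^{2i}$ for all $i\le k$, the $i$-th image of the disc of radius $\varepsilon$ in $\cW_x$ has radius at most $\varepsilon\sigma^i$ for $i\le k$. If $F$ is uniformly expanded, $\cW_x$ contains all the points whose forward orbit stays close enough to that of $x$.

\item[(S)] \emph{Strong leaves.} If $E$ is uniformly contracted, it is tangent to strong stable leaves $W^{ss}(x)$. A point $y$ is in the local leaf of $x$ when, for each $n\ge0$, $f^ny$ is close to $f^nx$ and is seen from $f^nx$ in the cone around $E$. This is a closed condition. Hence, within a small $C^1$-neighborhood of $f$, the local leaves vary continuously even for the $C^0$-topology on the diffeomorphisms. The same holds for strong unstable leaves.
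\end{itemize}

Franks' lemma~\cite{F} says that a small change of the derivative along a periodic orbit can be realized by a $C^1$-small perturbation, supported arbitrarily close to the orbit and affine in charts near it. The smallness does not depend on the orbit. We also need Hayashi's connecting lemma.

\begin{theorem}[\cite{H,WX}]\label{t.connecting}
Let $\cV$ be a neighborhood of $f$ and $z$ a non-periodic point. There is $N$ such that, for every neighborhood $V$ of $\{z,\dots,f^Nz\}$, some neighborhood $V_0$ of $z$ has the following property. If $x,y\notin V$, and if the forward orbit of $x$ and the backward orbit of $y$ meet $V_0$, then $y$ is a forward iterate of $x$ for some $g\in\cV$ equal to $f$ outside $V$.
\end{theorem}

A $C^1$-generic diffeomorphism $f$ and its inverse have the following properties.
\begin{itemize}
\item[(G1)] Every periodic orbit $O$ is hyperbolic and $C(O)=H(O)$, see~\cite{BC1}.
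\item[(G2)] The $\omega$-limit set of a generic point of $M$ is a quasi-attractor, see~\cite{MP,BC1}.
\item[(G3)] If one of the conditions below holds for diffeomorphisms $g$ arbitrarily close to $f$, then it holds for $f$:
\begin{itemize}
\item $C(O_g)$ has a dominated splitting whose last bundle is uniformly expanded and has a given dimension;
\item $W^u(O_g)$ meets transversally the stable manifold of a hyperbolic periodic orbit of larger index.
\end{itemize}
\end{itemize}
For (G3), observe that these conditions define countably many open sets, and remove their boundaries.

\begin{lemma}\label{l.avoid}
Let $\Lambda$ be a compact invariant set with a strong unstable bundle, and let $Z$ be a non-empty finite set. There is an open neighborhood $V$ of $Z$ with the following property. If a compact invariant set $K\subset\Lambda$ contains a non-trivial continuum of a local strong unstable leaf, then $K\setminus V$ contains a non-empty compact invariant set. In particular, such a set $K$ is not minimal.
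\end{lemma}
\begin{proof}
Choose $T$ such that $f^T$ multiplies the distances in the leaves by at least $10m$, where $m=T\cdot\#Z$. Take $\delta>0$ small, and $V$ such that $V'=\bigcup_{0\le j<T}f^{-j}V$ is covered by $m$ sets of diameter less than $\delta$.

By iteration, $K$ contains a continuum $\Gamma$ of diameter at least $10m\delta$ in a leaf. Pick $z_0,\dots,z_m\in\Gamma$ with $z_i$ at leaf distance $10i\delta$ from $z_0$. These points are $5\delta$-separated in $M$, so the closed $\delta$-ball around one of them misses $V'$. This ball contains a subcontinuum of $\Gamma$ of diameter at least $\delta$, whose image by $f^T$ again has diameter at least $10m\delta$. Repeating the construction yields a point of $K$ whose forward orbit avoids $V$. We take its $\omega$-limit set. For the last assertion, choose $Z\subset K$.
\end{proof}

\subsection{Partial hyperbolicity of the classes}

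Let $\cW$ be a plaque family tangent to a bundle $E$. We say that $E$ is \emph{thin trapped} if the zero section of the bundle of plaques has arbitrarily small open neighborhoods $\cD=(\cD_x)$ whose closure is mapped into $\cD$. In particular $f(\overline{\cD_x})\subset\cD_{f(x)}$, and each $\cD_x$ contains a disc of uniform radius of $\cW_x$.

\begin{theorem}[{\cite[main theorem, addenda A and B]{C1}}]\label{t.classes}
For a generic $f$ in $\diff^1(M)\setminus\Bif$ the following holds.
\begin{enumerate}
\item A chain-recurrence class without periodic points is a minimal set with a non-trivial strong unstable bundle.
\item A homoclinic class $H(O)$ has a dominated splitting $E^{cs}\oplus E^{cu}$, where $\dim E^{cs}$ is the index of $O$ and $E^{cs}$ is thin trapped. If $E^{cs}$ is not uniformly contracted, it has a dominated splitting $E^s\oplus E^c$ with $E^s$ uniformly contracted and $\dim E^c=1$, and there are periodic orbits homoclinically related to $O$ with exponent along $E^c$ arbitrarily close to $0$. The same is true of $E^{cu}$ for $f^{-1}$.
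\end{enumerate}
\end{theorem}

For the non-triviality in item~1, see also~\cite[theorem~1.1]{CSY}. In item~2 the bundle $E^s$ may be trivial. We let $\cR$ be a dense $G_\delta$ subset of $\diff^1(M)\setminus\Bif$ on which this theorem and (G1)--(G3) hold.

\begin{lemma}\label{l.cross}
Let $H=H(O)$ be a non-trivial homoclinic class of $f\in\cR$.
\begin{itemize}
\item[a)] Given $\delta>0$, there are neighborhoods $U$ of $H$ and $\cV$ of $f$ such that, for $g\in\cV$, every disc of radius $\delta$ centered in $U$ and tangent to the cone around $E^{cu}$ meets $W^s(O_g)$ transversally. The same holds with $E^{cs}$ and $W^u(O_g)$.
\item[b)] Every periodic orbit of $H$ is homoclinically related to $O$.
\item[c)] Assume that $E^{cu}$ is not uniformly expanded, and take $U,\cV$ small. If $Q\subset U$ is a hyperbolic periodic orbit of $g\in\cV$ of larger index than $O$, then $W^s(Q)$ meets $W^u(O_g)$ transversally.
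\end{itemize}
\end{lemma}
\begin{proof}
Take small trapped plaques $\cD$ for $E^{cs}$. If $x$ is a homoclinic point of $O$, the iterates of $\cD_x$ eventually stay near $O$, hence $\cD_x\subset W^s(O)$. Since these points are dense in $H$, finitely many compact discs of $W^s(O)$ cut all the discs considered in~a). This persists under perturbation. The other half of~a) is symmetric.

For a periodic point $q\in H$, small enough trapped plaques for $E^{cs}$ and $E^{cu}$ lie in $W^s(q)$ and $W^u(q)$ respectively. So a) implies b).

In c) we have $E^{cu}=E^c\oplus E^u$, and the exponent of $Q$ along $E^c$ is negative. Some $q\in Q$ thus satisfies $\|Dg^i_{|E^c}(q)\|\le1$ for all $i\ge0$. By domination and (P), $W^s(q)$ contains a disc of uniform radius tangent to the cone around $E^{cs}$, and a) applies.
\end{proof}

\subsection{Extremal lines}

A submanifold $\Sigma$ containing a compact invariant set $\Lambda$ in its interior is \emph{locally invariant} by $g$ if $g(\Sigma)\cap\Sigma$ is a neighborhood of $\Lambda$ in $\Sigma$.

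\begin{theorem}[\cite{BC2}]\label{t.center}
Let $\Lambda$ be a compact invariant set with a dominated splitting $E\oplus G$, where $G$ is uniformly expanded. If each strong unstable leaf meets $\Lambda$ at most once, then $\Lambda$ lies in a locally invariant compact $C^1$ submanifold with boundary, tangent to $E$ along $\Lambda$.
\end{theorem}

A compact invariant subset of $\Lambda$ is \emph{attracting in $\Sigma$} if it attracts uniformly one of its neighborhoods in $\Sigma$. The next result is proved in section~\ref{s.extremal}. The bundles $E$ and $G$ may be trivial; when $G$ is, one takes $\Sigma=M$.

\begin{theorem}\label{t.extremal}
Let $g$ be a $C^2$ diffeomorphism and $\Lambda$ a compact invariant set whose periodic orbits are hyperbolic. Assume that $\Lambda$ has a dominated splitting $E\oplus F\oplus G$ with $\dim F=1$, and lies in a locally invariant $C^1$ submanifold $\Sigma$ tangent to $E\oplus F$ along $\Lambda$. Then either $F$ is uniformly expanded, or $\Lambda$ contains a minimal set which is attracting in $\Sigma$.
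\end{theorem}

\begin{corollary}\label{c.extremal}
Let $H(O)$ be a non-trivial homoclinic class of $f\in\cR$ with a dominated splitting $E\oplus F\oplus G$, where $\dim F=1$. Assume that $G$ is trivial, or that it is uniformly expanded and its leaves meet $H(O)$ at most once. Then $F$ is uniformly expanded. The same holds for $f^{-1}$.
\end{corollary}
\begin{proof}
For $g$ close to $f$, the set $C(O_g)$ is close to $H(O)$ and inherits the splitting. It also inherits the assumption on the leaves. Indeed, two points of a leaf can be iterated until their leaf distance lies in a fixed compact interval of $(0,\infty)$, and one can then pass to the limit $g\to f$.

Take a smooth Kupka--Smale diffeomorphism $g$ close to $f$ and apply theorems~\ref{t.center} and~\ref{t.extremal} to $C(O_g)$. This set is chain-transitive, so it has no proper attracting subset. It strictly contains $O_g$, so it is not minimal. Hence $F$ is uniformly expanded on it, and (G3) concludes.
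\end{proof}

\subsection{Hyperbolicity of the quasi-attractors}\label{ss.hyperbolic}

The following statement is proved in section~\ref{s.leaves}.

\begin{theorem}\label{t.leaves}
Let $H(O)$ be a quasi-attractor of $f\in\cR$ such that $E^{cu}$ is uniformly expanded and $E^{cs}=E^s\oplus E^c$ is not uniformly contracted. Then each strong stable leaf meets $H(O)$ at most once.
\end{theorem}

\begin{proposition}\label{p.hyperbolic}
Every quasi-attractor of $f\in\cR$ is a transitive hyperbolic attractor.
\end{proposition}
\begin{proof}
A quasi-attractor contains the strong unstable leaves of its points. By theorem~\ref{t.classes} and lemma~\ref{l.avoid}, it must contain a periodic orbit $O$, so it equals $H(O)$. We can assume that it is non-trivial.

Suppose that $E^{cu}$ is not uniformly expanded. Applying Franks' lemma to a periodic orbit with a weak exponent along $E^{cu}$, we get $g$ arbitrarily close to $f$ with a hyperbolic periodic orbit in $H(O)$ of larger index than $O$. By lemma~\ref{l.cross}.c) and (G3), $W^u(O)$ meets the stable manifold of a periodic orbit of $f$ of larger index. This orbit lies in $\overline{W^u(O)}=H(O)$, which contradicts lemma~\ref{l.cross}.b).

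So $E^{cu}$ is uniformly expanded. If $E^{cs}$ were not uniformly contracted, theorem~\ref{t.leaves} and corollary~\ref{c.extremal} for $f^{-1}$ would show that $E^c$ is, a contradiction. The class is therefore hyperbolic. A hyperbolic chain-recurrence class is transitive and locally maximal, so this one is an attractor.
\end{proof}

\subsection{Finiteness of the attractors: proof of the main theorem}\label{ss.finite}

Let $f\in\cR$. In view of (G2) and proposition~\ref{p.hyperbolic}, it remains to show that $f$ has finitely many quasi-attractors. Otherwise a sequence of distinct hyperbolic attractors $A_n$ converges in the Hausdorff topology to a set $K$, contained in a chain-recurrence class $C$. We can assume that $A_n\ne C$ for all $n$.

If $C$ has a strong unstable bundle, then $A_n$, for $n$ large, and hence $K$, are unions of strong unstable leaves. As above this rules out a class without periodic points. So $C=H(O)$, and this class is non-trivial because $O$ is locally maximal.

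For $n$ large, the index of $A_n$ is larger than that of $O$. Otherwise $E^{cu}$ would be uniformly expanded on $A_n$, and $A_n$ would contain complete leaves tangent to $E^{cu}$. By lemma~\ref{l.cross}.a) these would meet $W^s(O)$, forcing $O\subset A_n$. Thus $E^{cu}=E^c\oplus E^u$ is not uniformly expanded on $C$, and corollary~\ref{c.extremal} shows that $E^u$ is non-trivial. In particular $K$ is uncountable and contains a non-periodic point $z$.

Let $\cV$ be a neighborhood of $f$, disjoint from $\Bif$, as in lemma~\ref{l.cross}.c). Let $N$ be given by theorem~\ref{t.connecting}. By lemma~\ref{l.avoid} and shadowing in $A_n$, there is a neighborhood $V$ of $\{z,\dots,f^Nz\}$ such that each $A_n$, for $n$ large, contains a periodic orbit $Q_n$ disjoint from $\overline V$. We also require $O\cap\overline V=\emptyset$.

The manifold $W^s(O)$ accumulates on $z$, and $W^u(Q_n)$ is dense in $A_n$. For $n$ large, theorem~\ref{t.connecting} thus gives $g\in\cV$, equal to $f$ near $O\cup Q_n$, such that $W^u(Q_n)$ meets $W^s(O)$. By lemma~\ref{l.cross}.c), $W^u(O)$ meets $W^s(Q_n)$. This is a heterodimensional cycle, a contradiction. \qed

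\section{Strong stable leaves of a quasi-attractor: proof of theorem~\ref{t.leaves}}\label{s.leaves}

Set $H=H(O)$ and $E^u=E^{cu}$. The class is non-trivial, and we can assume $E^s\neq0$. Fix a small neighborhood $U$ of $H$ and a small ball $\cU$ around $f$, disjoint from $\Bif$, such that $g(\overline U)\subset U$ for $g\in\cU$. The maximal invariant set $\Lambda_g$ of $g$ in $U$ has a splitting $E^s\oplus E^c\oplus E^u$ and is a union of unstable leaves $W^u(x)$ tangent to $E^u$. By lemma~\ref{l.cross}.a), we can assume that all their discs of radius $1$ meet $W^s(O_g)$.

Let $\cP_g$ be the union of the periodic orbits homoclinically related to $O_g$. The points of $W^u(\cP_g)\cap W^s(\cP_g)$, periodic ones included, are called \emph{heteroclinic}. They lie in $\Lambda_g$, so these intersections are all transverse.

\subsection{Heteroclinic points}

\begin{lemma}\label{l.heteroclinic}
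There is an open neighborhood $\cV\subset\cU$ of $f$ such that, for $g\in\cV$, no strong stable leaf contains two distinct heteroclinic points.
\end{lemma}
\begin{proof}
Take $\varepsilon>0$ very small compared with the radius of $\cU$, and an orbit $Q\subset\cP_f$ with center exponent in $(-\varepsilon,0)$. Let $\cV$ be a very small neighborhood of $f$ on which $Q_g$ keeps these properties. Assume that $g\in\cV$ has heteroclinic points $a\neq b$ on one strong stable leaf. If this leaf contains a periodic point, we take that point for $a$. If not, the leaf is not periodic, so $a$ and $b$ have different orbits. In both cases $b$ is non-periodic and outside the orbit of $a$.

By joining $Q_g,\alpha(a),\omega(a),\alpha(b)$ with finitely many heteroclinic orbits, we obtain a chain-transitive hyperbolic set $Y$ which contains $a$, $\alpha(b)$ and $Q_g$, but not $b$. Shadowing gives periodic orbits $Q_n\to Y$ which spend most of their time near $Q_g$. Their center exponents lie in $(-\varepsilon,0)$.

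By Franks' lemma, we can perturb $g$ in the $1/n$-neighborhood of $Q_n$ so that the return map becomes linear, with center eigenvalue $\pm1$. There is then a center segment of periodic points. A further small perturbation creates on it a repelling and an attracting point next to each other. We get $g_n$, in the ball of half the radius of $\cU$, with hyperbolic periodic orbits $Q_n^-,Q_n^+$ of indices $\dim E^s$ and $\dim E^s+1$, and an orbit going from $Q_n^-$ to $Q_n^+$. These three orbits converge to $Y$, and $g_n\to g$ in the $C^0$-topology.

By (S), there are points $b_n^-\in W^s(Q_n^-)$ and $b_n^+\in W^u(Q_n^+)$ converging to $b$. They can be chosen so that the forward orbit of $b_n^-$ and the backward orbit of $b_n^+$ follow the orbit of $b$ for a fixed time and then stay near $Y$. These half-orbits do not return to a fixed small ball $B$ around $b$. Let $\varphi_n$ be supported in $B$, tend to the identity and send $b_n^+$ to $b_n^-$. Then $\varphi_n\circ g_n\in\cU$ has a heterodimensional cycle, a contradiction.
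\end{proof}

\subsection{Unstable manifolds of periodic orbits}\label{ss.unstable}

\begin{proposition}\label{p.unstable}
For $g\in\cV$, no strong stable leaf contains two distinct points of $W^u(\cP_g)$.
\end{proposition}

We will reduce this to lemma~\ref{l.heteroclinic} by a perturbation in one small ball. The orbits involved must avoid the ball both in the future and in the past. The next lemma takes care of the future. Fix $g\in\cV$ and two distinct orbits $O_1,O_2\subset\cP_g$. We write $d_u$ for the distance along unstable leaves and $W^u_r(x)$ for the open disc of radius $r$.

\begin{lemma}\label{l.noreturn}
There is $R>0$ such that, for $\rho>0$ small, every unstable disc of radius $R\rho$ in $\Lambda_g$ contains a point $z\in W^s(O_1\cup O_2)$ with $d(g^jz,z)>\rho$ for all $j\ge1$.
\end{lemma}
\begin{proof}
Let $\lambda>1$ be such that $g$ multiplies $d_u$ by at least $\lambda^2$. Choose $T$ with $\lambda^{2T}\ge20T$ and set $R=10T/(\lambda-1)$. Take $r_1>0$ such that $d_u\le\lambda d$ on the first $T$ images of any unstable disc of radius $r_1$.

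Starting from the given disc $D_0$, we build discs $D_k$ of radius $r=2^kR\rho$, with $D_{k+1}\subset g^TD_k$, until $r$ exceeds $r_1$. For $1\le i\le T$, let
\[X_i=\{w\in D_k:\ d(g^iw,g^{-kT}w)\le\rho\}.\]
Two points $w,w'\in X_i$ satisfy $\lambda\, d_u(w,w')\le d(g^iw,g^iw')\le d_u(w,w')+2\rho$. So $X_i$ has diameter at most $2r/(10T)$. Along a radius of $D_k$ one can place $T+1$ discs of radius $r/(10T)$ at mutual distances at least $3r/(10T)$. One of them misses all the $X_i$. Its image by $g^T$ contains a disc $D_{k+1}$ of radius $2r$.

The manifolds $W^s(O_1)$ and $W^s(O_2)$ cut every unstable disc of $\Lambda_g$. By compactness there are compact forward invariant sets $Z_1\subset W^s(O_1)$ and $Z_2\subset W^s(O_2)$, each meeting all the discs of radius $r_1$. They are disjoint, so for $\rho$ small one of them is at distance more than $\rho$ from $D_0$. Take a point $w$ of that set in the last disc $D_k$, and put $z=g^{-kT}w$.
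\end{proof}

\begin{proof}[Proof of proposition~\ref{p.unstable}]
Assume that $x\ne y$ in $W^u(\cP_g)$ share a strong stable leaf. They are not both periodic. Let $W$ be the union of closed local unstable manifolds of the orbits $\alpha(x)$ and $\alpha(y)$, and let $W_n=g^nW$; this sequence is increasing. Replacing $W$ by an iterate and exchanging $x,y$ if necessary, we have $x,y\in W_0$ and $y\notin W_{-1}$. Write $y_n=g^ny$. For $r>0$ small, the following holds for $n=0$, hence for all $n\ge0$:
\begin{equation}\label{e.young}
\text{the $r$-neighborhood of $W_{n-1}$ for $d_u$ is contained in }W_n\setminus W^u_r(y_n).
\end{equation}

\noindent\emph{Step 1: the nearest leaf.} Define
\[\rho_n=d\big(y_n,\;W_n\setminus W^u_r(y_n)\big)>0,\qquad J_n=\|Dg^n_{|E^c}(y)\|.\]
For $n$ large, $\rho_n\le d(g^nx,y_n)$. So $\rho_n\to0$ and, by domination, $\rho_n/(\kappa^nJ_n)\to0$ for some $\kappa\in(0,1)$. Fix $\eta>0$ small and then $T$ with $\kappa^T\ll\eta$. There are infinitely many $n$ such that
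\begin{equation}\label{e.drop}
\rho_{n+T}\le\kappa^T\,\frac{J_{n+T}}{J_n}\,\rho_n .
\end{equation}
Take such an $n$ large and put $\rho=\rho_n$. Let $a\in W_n$ be a point whose image $g^Ta$ realizes the distance $\rho_{n+T}$.

We work in the exponential chart at $y_n$ and write $a=a^s+a^{cu}$ along $E^s\oplus(E^c\oplus E^u)$. The norm of $Dg^{-T}$ on $E^c\oplus E^u$ at $y_{n+T}$ is at most a uniform constant times $J_n/J_{n+T}$. So~\eqref{e.drop} gives $\|a^{cu}\|\le\eta\rho$, and also $\|a^s\|\le\Gamma\rho$ with $\Gamma\ge1$ depending only on $T$. Moreover $a\notin W^u_r(y_n)$: otherwise, being very close to $y_n$, it would be sent into $W^u_r(y_{n+T})$. Therefore $\|a\|\ge\rho$.

\smallskip
\noindent\emph{Step 2: the perturbation.} Lemma~\ref{l.noreturn} provides $z\in W^s(O_1\cup O_2)$ with $d_u(z,a)=O(\rho)$ and $d(g^jz,z)>5\Gamma\rho$ for all $j\ge1$. In a ball of radius $O(\rho)$ around $y_n$, the strong leaves are parallel to $E^s_{y_n}$ and $E^u_{y_n}$ up to an error $o(\rho)$. Thus $z=a+w+o(\rho)$ with $w\in E^u_{y_n}$, and there are points
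\[b=w+o(\rho)\in W^u_r(y_n),\qquad z'=z-a^s+o(\rho)\in W^{ss}(z).\]
They satisfy $d(b,z')\le2\eta\rho$. Let $B=B(b,\rho/4)$; it does not contain $z$. There is a diffeomorphism $\varphi$ supported in $B$, at $C^1$-distance $O(\eta)$ from the identity, with $\varphi(b)=z'$. Set $g'=\varphi\circ g$.

\smallskip
\noindent\emph{Step 3: no orbit returns to $B$.} The strong stable arc from $z$ to $z'$ and its forward images have length at most $2\Gamma\rho$, and $B\subset B(z,3\Gamma\rho)$. By the choice of $z$, these images avoid $B$.

Let $\zeta=g^{-j}z$ or $g^{-j}b$, with $j\ge1$. This point is at $d_u$-distance $O(\rho)$ from $W_{n-1}$. If it were in $B$, its unstable leaf would contain a point $\zeta'=\zeta-w+o(\rho)$ with $d_u(\zeta,\zeta')=O(\rho)$ and $d(\zeta',y_n)<\rho/2$. By~\eqref{e.young}, $\zeta'\in W_n\setminus W^u_r(y_n)$, against the definition of $\rho$.

\smallskip
For $\eta$ small, $g'$ belongs to $\cV$, and the continuations of $\alpha(x),\alpha(y),O_1,O_2$ lie in $\cP_{g'}$. By step~3, the orbit of $z$ is unchanged, $z'$ has the past of $b$, and $z,z'$ still share a strong stable leaf. These are two distinct heteroclinic points of $g'$, contradicting lemma~\ref{l.heteroclinic}.
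\end{proof}

\subsection{Ordering the unstable leaves}\label{ss.order}

A \emph{box} for $g\in\cV$ is a small chart onto a product of three balls, with coordinates $(s,c,u)$, in which $E^s,E^c,E^u$ are almost parallel to the factors. We only consider points and leaves well inside the box. The local leaves $W^{ss}_{loc}(x)$ and $W^u_{loc}(x)$ of $x\in\Lambda_g$ are then graphs of small slope over the first and the last factor. For $x,y\in\Lambda_g$, there is a unique number $\tau(x,y)$ such that
\[W^{ss}_{loc}(x)+(0,\tau(x,y),0)\quad\text{meets}\quad W^u_{loc}(y).\]
It depends continuously on $x,y$, and only through the two leaves. Since the slopes are small, we have:
\begin{itemize}
\item[$(*)$] If a graph $P$ of small slope over the $(s,c)$-plane contains $W^{ss}_{loc}(x)$, the sign of $\tau(x,y)$ gives the side of $W^{ss}_{loc}(x)$ in $P$ on which the point $P\cap W^u_{loc}(y)$ lies.
\end{itemize}

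A \emph{sheet} is a local unstable leaf contained in $W^u(O_g)$. If $A,B$ are distinct sheets, proposition~\ref{p.unstable} says that $\tau$ does not vanish on $A\times B$. It therefore has constant sign, and we write $A<B$ when it is positive.

Now let $g=f$. As in lemma~\ref{l.cross}, a small box centered on $H$ is crossed by a disc $P\subset W^s(O)$, which is foliated by strong stable leaves. By $(*)$, the relation $<$ is the order of the leaves through the points $A\cap P$. In particular it is a total order on the sheets.

We say that $x\in H$ is \emph{approached from the positive side} if there are points $y\in H$ arbitrarily close to $x$ with $\tau(x,y)>0$. Since $W^u(O)$ is dense in $H$, they can be taken on sheets. The negative side is treated in the same way. \emph{Every $x\in H$ is approached from at least one side.} Indeed, $H$ is non-trivial, so two distinct sheets pass arbitrarily close to $x$. At most one of them meets $W^{ss}_{loc}(x)$, by proposition~\ref{p.unstable}.

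\subsection{Points approached from the same side}\label{ss.side}

\begin{proposition}\label{p.side}
Two distinct nearby points of $H$ on the same local strong stable leaf are never approached from the same side.
\end{proposition}

We first check that all the homoclinic points can be followed on a common neighborhood of $f$.

\begin{lemma}\label{l.continuation}
For $\varepsilon>0$ small, there is a path-connected open neighborhood $\cV'\subset\cV$ of $f$ with the following property. Along any path $(g_t)$ in $\cV'$ starting at $f$, every homoclinic point $a$ of $O$ has a continuation $a_t$, homoclinic for $O_{g_t}$, such that $d(g_t^na_t,f^na)\le\varepsilon$ for all $n\in\mathbb Z$.
\end{lemma}
\begin{proof}
Let $\Gamma\subset H\times M$ be the compact set of pairs $(x,z)$ whose full $f$-orbits stay at distance at most $\varepsilon$. By (P), such a pair satisfies $z\in\cW_x$. Take trapped plaques $\cD$ of diameter less than $\varepsilon/2$. The pairs with $z\in\cD_x$ form an open subset $\Gamma'$ of $\Gamma$, whose closure is mapped into $\Gamma'$ by $f\times f$. The maximal invariant set $\Gamma_0$ of $\Gamma'$ is thus compact, and it contains the diagonal of $H$.

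Choose an open neighborhood $\cN\subset\{d<\varepsilon\}$ of $\Gamma_0$ in $H\times M$ with $\overline\cN\cap\Gamma\subset\Gamma'$. Every full orbit of $f\times f$ in $\overline\cN$ lies in $\Gamma_0\subset\cN$. By compactness, for $g$ in a neighborhood $\cV'$ of $f$, every full orbit of $f\times g$ in $\overline\cN$ lies in $\cN$.

Consider the parameters $t$ up to which $a$ has a continuation with the orbit of $(a,a_t)$ in $\overline\cN$. They form an open set, because the closure of this orbit lies in $\cN$ and a transverse homoclinic orbit persists, uniformly in time. They also form a closed set. Indeed, outside a fixed time interval the orbit of $a_t$ stays near $O$, hence in the local invariant manifolds of $O_{g_t}$. So $a_t$ lies in the intersection of compact pieces of $W^u(O_{g_t})$ and $W^s(O_{g_t})$, and this intersection is still transverse at a limit parameter.
\end{proof}

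\begin{proof}[Proof of proposition~\ref{p.side}]
Assume that $x,y$ are two such points, approached from the positive side. Note that $\tau(x,\cdot)=\tau(y,\cdot)$.

\smallskip
\noindent\emph{Step 1: alternating sequences.} If a sheet $A$ satisfies $\tau(x,A)>0$, every sheet passing close enough to $x$ or to $y$ is smaller than $A$. We can thus choose inductively sheets $A_1>B_1>A_2>B_2>\cdots$ with $A_i\to W^u_{loc}(x)$ and $B_i\to W^u_{loc}(y)$.

Intersect them with a disc of $W^s(O)$ crossing the box, and iterate this disc deep into the local stable manifold $P$ of a point $p\in O$. Let $k$ be the period of $p$, and let $\pi\colon P\to\mathbb R$ be the projection along the strong stable leaves, with $\pi(p)=0$. Orienting $\mathbb R$ suitably, we get homoclinic points $a_i\to a$ and $b_i\to b$ in $P$, with $a\neq b$ and
\begin{equation}\label{e.alternate}
\pi(a_1)>\pi(b_1)>\pi(a_2)>\pi(b_2)>\cdots
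\end{equation}
In particular $\pi(a)=\pi(b)$. This value is not $0$. Otherwise $W^{ss}(p)\setminus\{p\}$ would contain a point of $\overline{W^u(O)}$. Theorem~\ref{t.connecting} would then make $W^u(O)$ meet $W^{ss}(p)\setminus\{p\}$ for some $g\in\cV$, contrary to lemma~\ref{l.heteroclinic}.

We can therefore choose an open interval $I\ni\pi(a)$, then $\varepsilon$, then $\cV'$ as in lemma~\ref{l.continuation}, so that for all $g\in\cV'$:
\begin{itemize}
\item[--] the images of $I$ under the iterates of the map induced by $g^k$ on $\mathbb R$ are pairwise disjoint;
\item[--] the sets $X=P\cap\overline{B}(a,2\varepsilon)$ and $Y=P\cap\overline{B}(b,2\varepsilon)$ are disjoint and project into $I$.
\end{itemize}
Here $P$ and $\pi$ stand for their continuations. After discarding finitely many terms, the continuations of $a_i$ and $b_i$ along any path in $\cV'$ stay in $X$ and $Y$ respectively. By lemma~\ref{l.heteroclinic}, $\pi(a_i)-\pi(b_j)$ never vanishes along the path. Hence \emph{every $g\in\cV'$ has homoclinic points $a_i\in X$, $b_i\in Y$ satisfying~\eqref{e.alternate}}. We now build a diffeomorphism for which this is impossible.

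\smallskip
\noindent\emph{Step 2: a linear model.} There are $h\in\cV'$ and a box centered at $p$ such that:
\begin{itemize}
\item[--] $h^k$ is a linear map $L$ preserving the three factors;
\item[--] some point $(0,0,u_0)\neq p$ has a neighborhood $D$ in the plane $\{u=u_0\}$ which lies in $W^s(O)$, and whose strong stable leaves are the sets $\{c=\text{const}\}$.
\end{itemize}
To obtain $h$, make $f$ affine in charts near $O$. Then pick a homoclinic orbit, and make the map affine near the finitely many points of this orbit where it is not yet so. Near a point $z$ of this orbit on the $u$-axis, $W^s(O)$ is now an affine plane with parallel affine strong stable leaves. At $L^{-m}z$, their directions converge to the required ones as $m\to\infty$. A last small perturbation, affine near such a point and preserving its orbit, makes them exact. We then shrink the box and pass to a further backward iterate.

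\smallskip
\noindent\emph{Step 3: a shear.} Fix $\eta>0$ small, and $N$ such that $L^N$ sends the unstable cone to vectors of slope less than $\eta/4$ over the $u$-axis. Take $n$ so large that $X_n=h^{nk}X$, $Y_n=h^{nk}Y$ and their first $N$ preimages by $L$ are well inside the box. The image $I_n$ of $I$ is an interval of the $c$-axis disjoint from all its other iterates by $L$.

Let $\chi(s,c)$ be a bump function supported in $\{c\in I_n\}$, equal to $1$ near $Y_n$ and to $0$ near $X_n$. Let $\psi(u)$ be a fixed bump function equal to $1$ near the unit ball. For $m$ large, put $v=L^{-m}u_0$ and $g=\varphi\circ h$, where
\[\varphi(s,c,u)=\Big(s,\;c+\eta\,\chi(s,c)\,\psi\Big(\frac{u}{\|v\|}\Big)\frac{\langle u,v\rangle}{\|v\|},\;u\Big).\]
For $m$ large, $\varphi$ is $O(\eta)$-close to the identity in the $C^1$-topology, so $g\in\cV'$.

The support of $\varphi$ shrinks to the plane $\{u=0\}$, on which $\varphi$ is the identity. So for $m$ large, $\varphi$ is the identity on any given compact piece of the stable manifold of $O$ for $h$. In particular the forward orbits of $P$ and $D$ are unchanged. The same is true of the strip $\{u=v,\ c\in I_n\}$: its first $m$ images by $L$ avoid $\{c\in I_n\}$, and the last one lies in $D$. Thus, in this strip as well as in $\{u=0\}$, the strong stable leaves of $g$ are the sets $\{c=\text{const}\}$.

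\smallskip
\noindent\emph{Step 4: conclusion.} Take the points $a_i,b_i$ given by step~1 for $g$. Let $\alpha_i(u)$ and $\beta_i(u)$ be the $c$-coordinates of the sheets through $g^{nk}a_i\in X_n$ and $g^{nk}b_i\in Y_n$. At the levels $u=0$ and $u=v$, the function $\tau$ is the difference of the $c$-coordinates. Since its sign is constant on each pair of sheets, the bounded sequence $\alpha_1(u),\beta_1(u),\alpha_2(u),\dots$ is monotone at both levels. Hence
\begin{equation}\label{e.gap}
\beta_i(0)-\alpha_i(0)\to0\quad\text{and}\quad\beta_i(v)-\alpha_i(v)\to0 .
\end{equation}
On the other hand, let $w$ be a point of these sheets with $\|u\|\le\|v\|$. The first $N$ preimages of $\varphi^{-1}w$ by $L$ avoid $\{c\in I_n\}$. So $E^u_w$ is the image by $D\varphi$ of a plane of slope less than $\eta/4$. Integrating from $0$ to $v$ gives
\[|\alpha_i(v)-\alpha_i(0)|\le\tfrac14\eta\|v\|,\qquad\beta_i(v)-\beta_i(0)\ge\tfrac34\eta\|v\|\]
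for all $i$, which contradicts~\eqref{e.gap}.
\end{proof}

\subsection{Boundary points and end of the proof}

\begin{lemma}\label{l.boundary}
A point $x\in H$ which is approached from only one side belongs to $W^u(\cP_f)$.
\end{lemma}
\begin{proof}
Orient $E^c_x$ so that $x$ is not approached from the positive side, and transport this orientation to the points $x_n=f^{-n}x$. By (P), the plaques $\cW$ contain the local strong stable leaves of their centers. By $(*)$, there are trapped plaques $\cD$ so small that the positive half of $\cD_x$ misses $H$. As $f$ maps positive halves into positive halves, the same holds for every $\cD_{x_n}$, $n\ge0$. Since $H$ is a union of unstable leaves, $(*)$ gives $\varepsilon>0$ such that
\begin{equation}\label{e.free}
\tau(x_n,y)\le0\quad\text{for all }n\ge0\text{ and }y\in H\cap B(x_n,\varepsilon).
\end{equation}
Choose $n\ne m$ such that $x_n,x_m$ are very close and have matching orientations. Then $\tau(x_n,x_m)\le0$ and $\tau(x_m,x_n)\le0$. If both were negative, two sheets passing near $x_n$ and $x_m$ would each be smaller than the other. So we can assume $\tau(x_n,x_m)=0$: the leaf $W^{ss}_{loc}(x_n)$ meets $W^u_{loc}(x_m)$ at a point $w\in H$ close to $x_n$.

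By~\eqref{e.free}, neither $x_n$ nor $w$ is approached from the positive side, so both are approached from the negative one. Proposition~\ref{p.side} forces $w=x_n$. The unstable leaf of $x$ is thus periodic. A backward iterate of $f$ contracts it, so it contains a periodic point, which belongs to $\cP_f$ by lemma~\ref{l.cross}.b).
\end{proof}

\begin{proof}[Proof of theorem~\ref{t.leaves}]
Assume that two distinct points of $H$ share a strong stable leaf. After iteration they are close in this leaf. Each is approached from some side, and by proposition~\ref{p.side} they have no side in common. By lemma~\ref{l.boundary} both lie in $W^u(\cP_f)$, which contradicts proposition~\ref{p.unstable}.
\end{proof}

\section{Expansion of an extremal line: proof of theorem~\ref{t.extremal}}\label{s.extremal}

We assume that $F$ is not uniformly expanded and look for an attracting minimal set. We can suppose that $\Sigma$ is compact and that $\Lambda$ contains no sink of $g_{|\Sigma}$. Balls, neighborhoods and volumes are taken in $\Sigma$. Fix $\sigma\in(0,1)$ such that $\|Dg_{|E}\|\le\sigma^3\|Dg_{|F}\|$ at every point of $\Lambda$. For $x\in\Lambda$, set
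\[J_n(x)=\|Dg^n_{|F}(x)\|,\qquad D_n(x)=\|Dg^{-n}_{|F}(x)\|,\qquad S_n(x)=\sum_{k=0}^nD_k(x).\]
Since $F$ is a line, $D_k(x)\,J_j(g^{-k}x)=D_{k-j}(x)$ for $0\le j\le k$.

\subsection{Distortion}

Although $\Sigma$ is only $C^1$, the smoothness of $g$ on $M$ is enough to bound the distortion.

\begin{lemma}\label{l.distortion}
There are $\delta,\Delta>0$ such that, if $y\in\Lambda$ and $z\in\Sigma$ satisfy $\sum_{j=0}^nd(g^jz,g^jy)\le\delta$, then
\[\Delta^{-1}J_n(y)\le\|Dg^n_{|T_z\Sigma}\|\le\Delta J_n(y).\]
\end{lemma}
\begin{proof}
Near $\Lambda$, a thin cone around $F$ in $T\Sigma$ is forward invariant. Take a line $\ell_0\subset T_z\Sigma$ in this cone, and let $\ell_j=Dg^j\ell_0$ and $d_j=d(g^jz,g^jy)$. By domination, $\|Dg^n_{|T_z\Sigma}\|$ is comparable to $\|Dg^n_{|\ell_0}\|$.

The map induced by $g$ on the projective bundle of $M$ is $C^1$. At a point $F_x$, the tangent space to the fiber is $\operatorname{Hom}(F_x,E_x)\oplus\operatorname{Hom}(F_x,G_x)$. By domination, the first summand is contracted by the derivative, and the second by its inverse, with a factor $\kappa<1$. Let $\alpha_j,\beta_j$ be the norms of the components of $\ell_j$ along these summands, in the exponential chart at $F_{g^jy}$. Then
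\begin{align*}
\alpha_{j+1}&\le\kappa\alpha_j+Cd_j+\eta(\alpha_j+\beta_j),\\
\beta_j&\le\kappa\beta_{j+1}+Cd_{j+1}+\eta(\alpha_{j+1}+\beta_{j+1}),
\end{align*}
where $\eta$ is as small as we wish if the cone and $\delta$ are small. Summing, we get
\[(1-\kappa-2\eta)\sum_{j=0}^n(\alpha_j+\beta_j)\le\alpha_0+\beta_n+2C\delta.\]
So the distances between $\ell_j$ and $F_{g^jy}$ have a bounded sum. The function $\ell\mapsto\log\|Dg_{|\ell}\|$ is Lipschitz, and the lemma follows.
\end{proof}

Applying the lemma twice, we see that $J_n(z)/J_n(y)\in[\Delta^{-2},\Delta^2]$ when $z$ also belongs to $\Lambda$.

\begin{lemma}\label{l.schwartz}
There is $c>0$ with the following property. Let $y\in\Lambda$, $w\in\Sigma$ and $t>0$ satisfy
\[\sum_{j=0}^nd(g^jw,g^jy)\le\frac\delta4,\qquad t\sum_{j=0}^nJ_j(y)\le c.\]
Then $\sum_{j=0}^nd(g^jz,g^jy)\le\delta/2$ for every $z\in B(w,t)$.
\end{lemma}
\begin{proof}
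Put $\Delta'=\Delta\|Dg\|\|Dg^{-1}\|$ and $c=\delta/(4\Delta')$. It suffices to show that $\|Dg^j_{|T\Sigma}\|\le\Delta'J_j(y)$ on $B(w,t)$ for $j\le n$, since then $d(g^jz,g^jw)\le\Delta'tJ_j(y)$. If this bound holds up to time $j$, lemma~\ref{l.distortion} applies at time $j$ on the whole ball. One more iteration gives the bound at time $j+1$.
\end{proof}

\subsection{The support of a non-expanding measure}

Since $F$ is not uniformly expanded, some ergodic measure $\mu$ on $\Lambda$ satisfies $\int\log J_1\,d\mu\le0$. Let $K$ be its support.

\begin{lemma}\label{l.sums}
We have $S_\infty=\infty$ on a dense subset of $K$. Moreover, the numbers $\Phi(N)=\min_{y\in K}\sum_{j=0}^NJ_j(y)$ tend to infinity.
\end{lemma}
\begin{proof}
The identity $S_\infty=1+D_1\cdot S_\infty\circ g^{-1}$ shows that $\{S_\infty<\infty\}$ is invariant. Assume that it has full measure. Then $\log D_1<\log S_\infty-\log S_\infty\circ g^{-1}$ almost everywhere. The right-hand side is a coboundary bounded from below, so its integral is zero, by Birkhoff's theorem and recurrence. Hence $\int\log D_1\,d\mu<0$, contrary to the choice of $\mu$. So $S_\infty=\infty$ almost everywhere.

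If $\Phi$ were bounded, compactness would give $y\in K$ with $\sum_jJ_j(y)<\infty$. By lemmas~\ref{l.schwartz} and~\ref{l.distortion}, $\|Dg^n_{|T\Sigma}\|$ would tend to $0$ uniformly on a ball $B(y,t)$. As $B(y,t/2)$ contains recurrent points, some large iterate of $g$ would contract $B(y,t)$ into itself. The orbit of $y$ would then converge to a sink of $g_{|\Sigma}$, which we have excluded.
\end{proof}

Applying the definition of $\Phi$ to $y=g^{-m}x$, we get
\begin{equation}\label{e.spread}
\Phi(N)\,D_m(x)\le\sum_{j=m-N}^mD_j(x)\qquad\text{for }x\in K\text{ and }m\ge N.
\end{equation}

\subsection{Divergence on the whole support}

\begin{proposition}\label{p.diverge}
Every point $e\in K$ satisfies $S_\infty(e)=\infty$.
\end{proposition}

\paragraph{a) Pliss times and tubes.}
Call $k\ge0$ a \emph{Pliss time} of $x\in K$ if the sequence $P_n=\sigma^{-2n}\prod_{j=1}^n\|Dg_{|E}(g^{-j}x)\|$ satisfies $P_k\le P_n$ for all $n\le k$. If $E$ is trivial, every time is a Pliss time. When $k$ is the last Pliss time not exceeding $n$, we have $P_n\ge P_k$, and domination gives $D_n(x)\le\sigma^{n-k}D_k(x)$. Consequently
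\begin{equation}\label{e.pliss}
\sum_{k\le n,\ k\text{ Pliss}}D_k(x)\ge(1-\sigma)\,S_n(x).
\end{equation}

Fix $L\ge1$. Let $k$ be a Pliss time of $x$ with $S_k(x)\le L$, and let $y=g^{-k}x$. By (P), applied to $g_{|\Sigma}$, there is a disc of uniform radius tangent to $E_y$ whose points $w$ satisfy $\sum_{j\le k}d(g^jw,g^jy)\le\delta/4$. It has codimension one in $\Sigma$. The \emph{tube} $R_k(x)$ is its neighborhood of radius $cD_k(x)/L$. From now on $C$ denotes various constants that may depend on $L$, but not on the points or the times. We have
\begin{equation}\label{e.volume}
C^{-1}D_k(x)\le\vol R_k(x)\le CD_k(x).
\end{equation}
By lemma~\ref{l.schwartz}, every $z\in R_k(x)$ satisfies $\sum_{j\le k}d(g^jz,g^jy)\le\delta/2$.

Suppose that two tubes $R_k(x)$ and $R_{k+m}(x')$ intersect, with $m\ge0$. Then $y$ and $y'=g^{-k-m}x'$ satisfy $\sum_{j\le k}d(g^jy,g^jy')\le\delta$, so $J_j(y)$ and $J_j(y')$ are comparable for $j\le k$. The same therefore holds for $D_j(x)$ and $D_j(g^{-m}x')$. Since $D_{k+m}(x')=D_m(x')\,D_k(g^{-m}x')$, we obtain
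\begin{equation}\label{e.overlap}
\vol R_{k+m}(x')\le C\,D_k(x)\,D_m(x')\qquad\text{and}\qquad S_k(g^{-m}x')\le C.
\end{equation}

\paragraph{b) Proof of proposition~\ref{p.diverge}.}
Assume that $L_0=S_\infty(e)+1$ is finite. By lemma~\ref{l.sums} and the continuity of $S_i$, there are points $x_i\in K$ with $S_i(x_i)\le L_0$ and $S_\infty(x_i)=\infty$. Let $n_i$ be the first integer such that $(1-\sigma)S_{n_i}(x_i)\ge L_0+1$. As $S_{n+1}\le(1+\|Dg^{-1}\|)S_n$, the numbers $S_{n_i}(x_i)$ have a common bound $L$, which we use to define the tubes. Let
\[h_i=\sum_{i<k\le n_i,\ k\text{ Pliss}}\mathbf 1_{R_k(x_i)} .\]
We prove three estimates which are incompatible.

\smallskip
\noindent\emph{The integrals are bounded below.} By~\eqref{e.pliss}, the sum of the $D_k(x_i)$ over these Pliss times is at least $1$. So $\int h_i\ge C^{-1}$ by~\eqref{e.volume}.

\smallskip
\noindent\emph{The sequence is bounded in $L^2$.} The first inequality of~\eqref{e.overlap} gives
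\[\int h_i^2\le C\sum_{k,m\le n_i}D_k(x_i)\,D_m(x_i)\le CL^2.\]

\noindent\emph{The functions are almost orthogonal.} Let $j\ge n_i+i$. If a tube $R_k(x_i)$ of $h_i$ meets a tube $R_{k+m}(x_j)$ of $h_j$, then by~\eqref{e.overlap} the lag $m$ belongs to
\[Z=\{m\in[i,n_j]:\ S_i(g^{-m}x_j)\le C\}.\]
Hence $\int h_ih_j\le CL\sum_{m\in Z}D_m(x_j)$. Cut the integers into consecutive blocks of length $i$. If $m$ is the first element of $Z$ in a block, this block contributes to the last sum at most
\[D_m(x_j)\,S_i(g^{-m}x_j)\le C\,D_m(x_j)\le\frac C{\Phi(i)}\sum_{l=m-i}^mD_l(x_j),\]
by~\eqref{e.spread}. Each index $l$ is used by at most two blocks. Therefore
\[\int h_ih_j\le\frac{CL^2}{\Phi(i)}\qquad\text{for all }j\ge n_i+i.\]

Let $h$ be the weak limit in $L^2(\Sigma)$ of a subsequence of $(h_i)$. Since $\Sigma$ has finite volume, $\int h\ge C^{-1}$. But letting first $j$ and then $i$ tend to infinity in the last estimate gives $\int h^2=0$. This contradiction proves the proposition. \qed

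\subsection{Minimal sets and end of the proof}

Let $K_0\subset K$ be a minimal set. By proposition~\ref{p.diverge}, no ergodic measure on $K_0$ has a positive exponent along $F$. This has two consequences. First, $K_0$ is not a periodic orbit, since such an orbit would be hyperbolic, hence a sink of $g_{|\Sigma}$. Second, by domination, $E$ is uniformly contracted on $K_0$.

The points $y\in K_0$ thus have local stable manifolds $W^s_\varepsilon(y)$ of codimension one in $\Sigma$. We choose $\varepsilon$ so that their points $w$ satisfy $\sum_{j\ge0}d(g^jw,g^jy)\le\delta/4$. Distinct iterates of a point of $K_0$ lie on distinct stable leaves, because $K_0$ contains no periodic point.

\begin{lemma}\label{l.nogap}
Each $e\in K_0$ is accumulated by $K_0$ on both sides of $W^s_\varepsilon(e)$.
\end{lemma}
\begin{proof}
Otherwise there is a small ball $V$ around $e$ such that one component $V^+$ of $V\setminus W^s_\varepsilon(e)$ misses $K_0$. Transport this positive side to the points $y_k=g^{-k}e$.

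Since $\sum D_k(e)$ diverges, so does $\sum D_k(e)/S_k(e)$, by the Abel--Dini theorem. By compactness of $K_0$, we can find a short arc $\Gamma\subset\Sigma$ tangent to the cone around $F$, and a set $I$ of integers over which this last series still diverges, with the following property. For $k\in I$, the leaf $W^s_\varepsilon(y_k)$ cuts the middle third of $\Gamma$ at a point $w_k$, and the positive sides all agree. The points $w_k$ are distinct.

Let $\Gamma_k\subset\Gamma$ be the open arc of length $c'D_k(e)/S_k(e)$ that starts at $w_k$ in the positive direction, where $c'\le c$ is a small constant. The sum of these lengths is infinite. So there are arbitrarily large $k\neq l$ in $I$ whose arcs intersect, and we can assume that $w_l\in\Gamma_k$.

By lemmas~\ref{l.schwartz} and~\ref{l.distortion}, $g^k\Gamma_k$ has length at most $\Delta c/S_k(e)$, which tends to $0$. This arc is tangent to the cone and leaves $W^s_\varepsilon(e)$ on the positive side, from a point close to $e$. Hence $g^kw_l$ lies in $V^+$, close to $e$. The small disc $g^kW^s_\varepsilon(y_l)$ contains this point and is disjoint from $W^s_\varepsilon(e)$, so it lies in $V^+$. But it contains $g^ky_l\in K_0$, a contradiction.
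\end{proof}

\begin{proof}[End of the proof of theorem~\ref{t.extremal}]
Fix $e\in K_0$ and coordinates $(v,t)$ on $\Sigma$, centered at $e$, in which $W^s_\varepsilon(e)$ is $\{t=0\}$. By lemma~\ref{l.avoid} for $g^{-1}$, the set $K_0\cap W^s_\varepsilon(e)$ is totally disconnected. So there are a small open neighborhood $\Omega$ of $v=0$ and a small $\theta>0$ such that $\partial\Omega\times[-\theta,\theta]$ misses $K_0$.

For $y$ in the compact set $K_0\cap(\overline\Omega\times[-\theta,\theta])$, the leaf $W^s_\varepsilon(y)$ contains the graph of a function $\gamma_y$ on $\overline\Omega$. These graphs vary continuously with $y$, and any two are equal or disjoint. Their heights $\gamma_y(0)$ form a compact set $Z\ni0$. For $\theta'>0$ small, the condition $|\gamma_y(0)|\le\theta'$ forces $y\in\Omega\times(-\theta,\theta)$. By lemma~\ref{l.nogap}, every point of $Z\cap[-\theta',\theta']$ is then accumulated by $Z$ on both sides. As $Z$ is closed, it contains $[-\theta',\theta']$.

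The corresponding graphs depend continuously on their height, so they cover a neighborhood of $e$. Thus $\bigcup_{y\in K_0}W^s_\varepsilon(y)$ is a neighborhood of $K_0$ in $\Sigma$, and it is uniformly attracted to $K_0$. The minimal set $K_0$ is attracting in $\Sigma$, as required.
\end{proof}

\end{document}
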